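# Sharp noise limits for quantum dot chains from reverse reaction coordinate mappings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reverse reaction coordinate mapping reduces a non-interacting chain of $N$ quantum dots between two flat-band leads to a single dot. We use it to optimize the current noise over all such chains. For every $N$, the smallest full-bias Fano factor lies between $2/[N(N+3)]$ and $5/[2N(N+3)]$. Multiplied by $N^2$, it converges to a constant $2\le c<2.43$, which is defined by a variational problem for one transmission edge. The smallest thermodynamic uncertainty product is $(4c+o(1))\ln N/N^2$; previous bounds on this prefactor differed by a factor of almost 600. A single chain can approach this optimum while its weaker contact is asymptotically as weak as possible. If all couplings are confined to a fixed range, the minimal Fano factor is larger by an unbounded factor, but still decays as $N^{-2}$ up to logarithms.

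## I. Introduction

The counting statistics of a non-interacting conductor is fixed by its transmission [1]. A box-shaped transmission produces no partition noise. It can therefore violate the thermodynamic uncertainty relation of classical rate equations [2–5] by an arbitrary amount. Finite chains of quantum dots only approximate this shape, which raises the question of how quiet $N$ dots can be.

Martensen and Schaller [6] introduced the reverse reaction coordinate mapping and used it to flatten the transmission of three and five dots. Ehrlich and Schaller [7] optimized longer chains numerically. Brandner and Saito [8] gave closed-form couplings for every length, with Fano factor $1/(2N)$. Meier et al. [9] found a decay close to $N^{-1.86}$ by numerical optimization.

The strongest results so far are due to Yao [10], who proved that the optimal Fano factor is of order $N^{-2}$ and the optimal uncertainty product of order $\ln N/N^2$. That work leaves the prefactor of the latter between $1/18$ and $33$. It also asks whether one device can be optimal in both length and contact coupling, and how fast precision can grow at bounded couplings.

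Here we show that the prefactor has a limit and confine it to $[8,9.72]$. We determine the optimal Fano factor within 25% at every length. We answer the first of the two questions affirmatively and the second up to logarithmic factors.

Sec. II defines the quantities to be optimized, and Sec. III identifies the transmissions that the mapping can generate. Sec. IV derives the results. Two appendices contain the proofs for the long-chain limit and for bounded couplings.

## II. Transmission

This section collects the transport formulas and the bounds that we are going to improve.

### A. Current and noise

We consider $N$ spinless sites with real energies $\varepsilon_j$ and hoppings $t_j>0$. The end sites couple to leads with flat spectral densities $\Gamma_L,\Gamma_R>0$. The leads have inverse temperature $\beta$ and chemical potentials $\pm V/2$. We write $v=\beta V>0$ and $\Delta=f_L-f_R$ for the difference of the Fermi functions. The Levitov-Lesovik formula [1] gives the current and noise

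$$
I=\int\frac{d\omega}{2\pi}\,T\Delta,\qquad
S=\int\frac{d\omega}{2\pi}\,T\Delta\left[\coth\frac v2-T\Delta\right]. \tag{1}
$$

Here we used $f_L(1-f_R)+f_R(1-f_L)=\Delta\coth(v/2)$. Since $\Delta\le\tanh(v/4)$, one has $S/I\ge1/\sinh(v/2)$, compare Ref. [8].

### B. Figures of merit

The full-bias Fano factor and the uncertainty product are

$$
F=\frac{\int T(1-T)\,d\omega}{\int T\,d\omega},\qquad U=v\,\frac SI . \tag{2}
$$

Classical rate equations obey $U\ge2$. We denote by $F_N$ the infimum of $F$ over all $N$-dot chains, and by $U_N$ the infimum of $U$ over all such chains and all $\beta$ and $V$.

Scaling all chain parameters by a common factor does not change $F$. When this factor tends to zero, dominated convergence in Eq. (1) gives

$$
U\to\frac{v}{\sinh(v/2)}+F\,v\tanh\frac v4 . \tag{3}
$$

This is also the exact product of the Lindblad model in Refs. [9,10]. For that model and $N\ge3$, Yao proved

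$$
\frac1{18N^2}\le F_N<\frac6{N^2},\qquad
\frac{\ln N}{18N^2}\le\inf U<\frac{33\ln N}{N^2}. \tag{4}
$$

## III. Reverse mapping and attainable transmissions

In this section we turn the optimization over chains into one over nonnegative polynomials. The polynomial form of $T$ appears in Refs. [7,10], and the converse is the chain version of Darlington's filter synthesis [11]. We include short derivations.

### A. From chains to polynomials

The real and imaginary parts of the mapping of Ref. [6] combine into a recursion for the self-energy,

$$
\Sigma^{(j-1)}=\frac{t_{j-1}^2}{\omega-\varepsilon_j-\Sigma^{(j)}},\qquad \Sigma^{(N)}=-\frac{i\Gamma_R}{2}. \tag{5}
$$

The mapped spectral densities are $\Gamma^{(j)}=-2\,\mathrm{Im}\,\Sigma^{(j)}$. The recursion is solved by $\omega-\varepsilon_j-\Sigma^{(j)}=D_j/D_{j+1}$ with the monic polynomials

$$
D_{N+1}=1,\quad D_N=\omega-\varepsilon_N+\tfrac i2\Gamma_R,\quad D_j=(\omega-\varepsilon_j)D_{j+1}-t_j^2D_{j+2}. \tag{6}
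$$

On the real axis, induction gives $\mathrm{Im}(D_1D_2^*)=\frac12\Gamma_R\prod_jt_j^2$. Put $p=D_1+\frac i2\Gamma_LD_2$ and $q=D_1-\frac i2\Gamma_LD_2$. Then $|p|^2-|q|^2=\kappa$ with $\kappa=\Gamma_L\Gamma_R\prod_jt_j^2$, and the transmission of the remaining dot is

$$
T=\frac{\kappa}{|p|^2}=\frac1{1+Q},\qquad Q=\frac{|q|^2}{\kappa}. \tag{7}
$$

Thus $Q$ is a nonnegative polynomial of degree $2N$. The zeros of $p$ are the eigenvalues of the chain Hamiltonian with $-i\Gamma_{L/R}/2$ added on its end sites. They lie in the open lower half-plane.

### B. From polynomials to chains

Conversely, let $Q\ge0$ have degree $2N$ and leading coefficient $1/\kappa$. Factor $\kappa Q=|q|^2$ and $\kappa(1+Q)=|p|^2$ with monic polynomials whose zeros lie in the closed and the open lower half-plane, respectively.

By the maximum principle, $|q/p|<1$ in the closed upper half-plane. Since $|p|^2-|q|^2$ is constant, $1-q/p=i\Gamma_L/\omega+O(\omega^{-2})$ with real $\Gamma_L$. Harnack's inequality for the positive harmonic function $\mathrm{Re}(1-q/p)$ shows that $\Gamma_L>0$.

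We define $D_1=(p+q)/2$ and $D_2=(p-q)/(i\Gamma_L)$. These are monic of degrees $N$ and $N-1$. Moreover, $D_2$ has no zeros in the closed upper half-plane, and $\gamma=\mathrm{Im}(D_1D_2^*)$ is a positive constant on the real axis. For $N\ge2$, Cauchy's formula gives

$$
\frac{D_1}{D_2}=\omega-\varepsilon_1-\frac\gamma\pi\int\frac{dx}{|D_2(x)|^2(\omega-x)}\equiv\omega-\varepsilon_1-t_1^2\frac{D_3}{D_2}, \tag{8}
$$

with real $\varepsilon_1$, $t_1^2=\frac\gamma\pi\int|D_2|^{-2}dx$, and $D_3$ monic of degree $N-2$. The term $t_1^2D_3/D_2$ has negative imaginary part in the closed upper half-plane, so $D_3$ has no zeros there. Also $\mathrm{Im}(D_2D_3^*)=\gamma/t_1^2$. The step can therefore be repeated until Eq. (6) is reproduced, and every such $Q$ belongs to a chain.

Finally, integrating $\ln|p/q|^2$ factor by factor gives $2\pi$ times the difference of the sums of $|\mathrm{Im}|$ over the zeros of $p$ and of $q$. For every chain this yields Fano's matching bound [10,12]

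$$
\int\frac{d\omega}{2\pi}\ln\left(1+\frac1Q\right)\le\Gamma_L . \tag{9}
$$

Equality holds for the chain just constructed.

## IV. Optimal chains

We now optimize over $Q$, first at fixed length and then asymptotically. Throughout, $\Lambda=N(N+3)$ and $\varphi(y)=y/(1+y)^2$, so that $T(1-T)=\varphi(Q)$.

### A. Lower bound at every length

The Gauss-Lobatto rule with $N+2$ nodes is exact for polynomials of degree at most $2N+1$. Its weights are positive, and on an interval $J$ each endpoint has weight $|J|/(\Lambda+2)$.

The set $\{Q\le y\}$ is a finite union of intervals, with $Q=y$ at all their endpoints. We apply the rule on each interval and drop the interior nodes, which gives

$$
\int_{Q\le y}Q\,d\omega\ \ge\ \frac{2y}{\Lambda+2}\,\bigl|\{Q\le y\}\bigr| . \tag{10}
$$

Now multiply by $2/(1+y)^3$ and integrate over $y>0$. Because

$$
\int_Q^\infty\frac{2\,dy}{(1+y)^3}=T^2,\qquad \int_Q^\infty\frac{2y\,dy}{(1+y)^3}=T+T(1-T),
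$$

and $QT^2=T(1-T)$, we obtain $F\ge2(1+F)/(\Lambda+2)$. Hence every chain obeys

$$
F\ge\frac2\Lambda . \tag{11}
$$

A single symmetrically coupled dot attains this bound.

### B. Upper bound at every length

We use the Gegenbauer profile proposed in Ref. [10], but estimate its noise more precisely. With the Legendre polynomial $P=P_{N+1}$, let

$$
Q=r_N^2,\qquad r_N(x)=\frac{2P'(x)}{\Lambda+2}. \tag{12}
$$

The polynomial $r=r_N$ has $N$ real zeros $x_k\in(-1,1)$, satisfies $|r|\le r(1)=1$ on $[-1,1]$, and solves $(1-x^2)r''-4xr'+\Lambda r=0$. It follows that $r'(1)=\Lambda/4$ and $r''(1)=\Lambda(\Lambda-4)/24$. By symmetry it suffices to consider $x\ge0$, which we split at the largest zero $x_1=\cos\theta_1$.

For $x>x_1$, the function $w=r/r'=[\sum_k(x-x_k)^{-1}]^{-1}$ is increasing, and it is concave by the Cauchy-Schwarz inequality. Since $d\ln w/d\ln r=w'(x)$, the function $\ln w$ is concave in $\ln r$. Its tangent at $x=1$ gives $w\le(4/\Lambda)r^\alpha$ with $\alpha=w'(1)=(\Lambda+8)/(3\Lambda)$. Using $dx=w\,dr/r$, we find

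$$
\int_{x_1}^\infty\varphi(r^2)\,dx\le\frac4\Lambda\int_0^\infty\frac{r^{1+\alpha}\,dr}{(1+r^2)^2}=\frac{2\zeta}{\Lambda},\qquad \zeta=\frac{\pi\alpha/2}{\sin(\pi\alpha/2)}. \tag{13}
$$

For $x<x_1$ we use $\varphi(r^2)\le r^2$. Legendre's equation implies

$$
2P'^2=\frac{d}{dx}\Bigl\{x\bigl[(\Lambda+2)P^2+(1-x^2)P'^2\bigr]+(1-x^2)PP'\Bigr\}.
$$

Therefore $\int_0^1r^2dx=2/(\Lambda+2)$, and

$$
\sigma\equiv\int_0^{x_1}r^2dx=\frac{2x_1P(x_1)^2}{\Lambda+2}.
$$

With $\nu=N+3/2$, the sharpened Bernstein inequality [13] states that $\sin\theta\,P(\cos\theta)^2\le2/(\pi\nu)$. Furthermore, $\sin^{3/2}\theta\;r(\cos\theta)$ solves $y''+[\nu^2-3/(4\sin^2\theta)]y=0$. Sturm comparison with $\sqrt\theta J_1(\nu\theta)$ gives $\nu\theta_1\ge j_{1,1}>3.83$, where $j_{1,1}$ is the first positive zero of $J_1$. With $\cot\theta_1\le1/\theta_1$ we get

$$
\sigma\le\frac{4}{\pi j_{1,1}(\Lambda+2)}<\frac1{3(\Lambda+2)} . \tag{14}
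$$

It remains to bound the current. On $x>x_1$, the coordinate $x$ is a convex function of $\ln r$, and $-dT$ is a probability measure that is symmetric in $\ln r$. Jensen's inequality gives

$$
\int_{x_1}^\infty T\,dx=\int(x-x_1)(-dT)\ge1-x_1 .
$$

On $[0,x_1]$ we have $T\ge1-r^2$, so $\int_0^\infty T\,dx\ge1-\sigma$. Altogether,

$$
\Lambda F\le\frac{6\zeta(\Lambda+2)+\Lambda}{3\Lambda+5}. \tag{15}
$$

For $N\ge4$ we have $\Lambda\ge28$, hence $\alpha\le3/7$ and $\zeta<1.08$. The right-hand side is then below $5/2$. For $N\to\infty$ it tends to $(2\pi+1)/3$.

For $N=1,2,3$, the choices $Q=x^2$, $(x^2-15^{-1/2})^2$ and $(x^3-x)^2/4$ give $F=1/2$, $7/32$ and $1/8$ by residues. The second is the double dot of Ref. [3]. We arrive at our first result,

$$
\boxed{\ \frac{2}{N(N+3)}\le F_N\le\frac{5}{2N(N+3)}\quad\text{for all }N\ge1 .\ } \tag{16}
$$

### C. Long-chain limit

In a long optimal chain, the noise comes from the edges of the transmission window. To describe one edge, take a complex function $a$ with $\|a\|^2=\int_0^1|a(t)|^2t\,dt<\infty$ and define

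$$
h_a(s)=\int_0^1a(t)J_0(t\sqrt s)\,t\,dt,\qquad K[a]=\frac12\int_{-\infty}^{\infty}\varphi\bigl(|h_a(s)|^2\bigr)ds,\qquad c=\inf_{a\ne0}K[a]. \tag{17}
$$

Positive $s$ lies inside the window and negative $s$ outside. Appendix A proves two statements.

**(A)** Let $Q\ge0$ have degree $2N$, and let $J$ be a component of $\{Q\le\sqrt N\}$. Then, uniformly in $Q$ and $J$,

$$
\int_J\varphi(Q)\,d\omega\ge\bigl(c-o(1)\bigr)\frac{|J|}{N^2}. \tag{18}
$$

**(B)** For every $\eta>0$ there are polynomials $Q_N\ge0$ of degree $2N$ such that, as $N\to\infty$,

$$
N^2F\le c+\eta+o(1),\qquad \int T\,d\omega=2+O(N^{-2}),\qquad \int\ln\Bigl(1+\frac1{Q_N}\Bigr)d\omega\le4\ln N+O(1). \tag{19}
$$

The implied constants may depend on $\eta$.

In Eq. (18), $|J|\ge\int_JT\,d\omega$. Wherever $Q>1$, we have $\varphi(Q)\ge T/2$. Summing over the components and the rest of the axis therefore gives $F\ge(c-o(1))/N^2$. Together with (B) and Eqs. (11) and (15), this is our second result,

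$$
\boxed{\ \lim_{N\to\infty}N^2F_N=c,\qquad 2\le c\le\frac{2\pi+1}{3}<2.43 .\ } \tag{20}
$$

### D. Thermodynamic uncertainty

Inserting the chains of (B) and $v=4\ln N+2\ln\ln N$ into Eq. (3) gives $U_N\le(4c+o(1))\ln N/N^2$.

For the converse we must also exclude a gain from transmission windows that overlap the Fermi edges. Set $\beta=1$, fix $0<\epsilon<1/2$, and let $v_0=(4-\epsilon)\ln N$. If $v\le v_0$, then $U\ge v_0/\sinh(v_0/2)\gg\ln N/N^2$.

If $v>v_0$, Eq. (1) bounds $U$ from below by the ratio

$$
\frac{v\int T\Delta(1-T\Delta)\,d\omega}{\int T\Delta\,d\omega}.
$$

It suffices to bound this ratio separately on each piece of a partition of the axis. On $\{Q>\sqrt N\}$ it is at least $v_0/2$. For a component $J$ of $\{Q\le\sqrt N\}$ there are three cases.

1. If $\Delta\ge1-\epsilon$ throughout $J$, the integrand in the numerator is at least $(1-\epsilon)\varphi(Q)$. By Eq. (18), the ratio is at least $(1-\epsilon)v_0(c-o(1))/N^2$.
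2. If $\Delta\le1-\epsilon/2$ throughout $J$, the ratio is at least $v_0\epsilon/2$.
3. Otherwise, since $|\Delta'|\le1/4$, $J$ contains an interval of length $2\epsilon$ on which $1-\epsilon\le\Delta\le1-\epsilon/2$. There $T\ge1/(1+\sqrt N)$. The denominator is at most $\int\Delta\,d\omega=v$, so the ratio is at least $\epsilon^2(1-\epsilon)/(1+\sqrt N)$.

For large $N$, the first case gives the smallest bound. Letting $\epsilon\to0$, we obtain our third result,

$$
\boxed{\ U_N=\bigl(4c+o(1)\bigr)\frac{\ln N}{N^2},\qquad 8\le4c<9.72 .\ } \tag{21}
$$

The upper bound was obtained in the limit (3), so the same asymptotics holds for the Lindblad model of Eq. (4).

### E. Minimal contacts

For that model, Yao also determined the smallest contact coupling per transferred particle that permits a product $U\to0$, for devices of any size. The linewidths of Ref. [10] are half of our $\Gamma_\alpha$, and in our convention this minimum is

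$$
\frac{\min(\Gamma_L,\Gamma_R)}{I}=\ln\frac1U+\ln\ln\frac1U+O(1). \tag{22}
$$

We realize the polynomials of (B) as in Sec. III B, so that Eq. (9) is an equality. Eq. (19) then gives $\Gamma_L/I\le2\ln N+O(1)$ at the bias chosen above. The same chains have $U\le(4c+4\eta+o(1))\ln N/N^2$, so

$$
2\ln N\le\ln\frac1U+\ln\ln\frac1U+O(1).
$$

Thus, for every fixed $\eta>0$, one family of chains attains Eq. (22) and comes within $4\eta$ of the optimal prefactor in Eq. (21).

### F. Bounded couplings

Ref. [10] finally considers chains with $\varepsilon_j=0$, $1\le t_j\le6$ and $\Gamma_L=\Gamma_R=2$. It shows that their uncertainty product can tend to zero, but gives no rate in the length. Let $F_N^{\rm b}$ be the infimum of $F$ in this class. Appendix B shows that there are constants $C_1,C_2>0$ such that, for all large $N$,

$$
\boxed{\ C_1\frac{(\ln\ln N)^2}{N^2}\le F_N^{\rm b}\le C_2\frac{(\ln N)^2}{N^2}.\ } \tag{23}
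$$

Eq. (3) applies to these chains when $\beta\to0$ at fixed $v$. With $v=4\ln N$ it gives $U=O(\ln^3N/N^2)$. By Eq. (21), the optimal product at bounded couplings is therefore $N^{-2+o(1)}$.

## V. Summary and Outlook

The reverse mapping identifies the transmissions of $N$-dot chains with nonnegative polynomials of degree $2N$. A quadrature rule on their sublevel sets, combined with a precise estimate for the Gegenbauer profile, fixes the optimal Fano factor within 25% at every length. For long chains, one constant $c$ governs both the Fano factor and the uncertainty product. Minimizing the weaker contact costs arbitrarily little in this constant, and bounding all couplings costs only logarithmic factors.

We have not found $c$ in closed form, and the logarithmic gap in Eq. (23) remains open. Our lower bounds assume flat leads and non-interacting dots.

## Appendix A: The long-chain limit

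We use standard properties of Legendre polynomials [14] and of entire functions of exponential type [15]. Related scaling limits of polynomial extremal problems were studied by Levin and Lubinsky [16].

### 1. Legendre coefficients

Put $M=N+1$. Write a complex polynomial of degree at most $N$ as

$$
q(x)=M^{-2}\sum_{k=0}^N\left(k+\tfrac12\right)q_kP_k(x),
$$

and let $a_N(t)=q_k$ for $k/M\le t<(k+1)/M$. Then

$$
M^2\int_{-1}^1|q|^2dx=\|a_N\|^2,\qquad
q\Bigl(1-\frac{s}{2M^2}\Bigr)=\int_0^1a_N(t)\,P_{\lfloor Mt\rfloor}\Bigl(1-\frac s{2M^2}\Bigr)t\,dt. \tag{A1}
$$

In the series

$$
P_k(1-z)=\sum_{j=0}^k\frac{(k+j)!}{(k-j)!\,j!^2}\left(-\frac z2\right)^j
$$

we have $(k+j)!/(k-j)!\le M^{2j}$. The kernel in Eq. (A1) therefore converges to $J_0(t\sqrt s)$, uniformly for $t\in[0,1]$ and bounded $s$. Consequently, if $a_N\to a$ weakly, then $q(1-s/2M^2)\to h_a(s)$ locally uniformly.

### 2. Proof of (A)

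Suppose that (A) fails. After an affine change of variable, there is a sequence with $J=[-1,1]$ and $\lim N^2\int_J\varphi(Q)\,dx<2c$.

Bernstein's inequality gives $|Q'|\le N^{3/2}/\sqrt{1-x^2}$ on $J$. Fix $\delta>0$. A point of $[-1+\delta,1-\delta]$ with $Q=1$ would contribute at least a constant times $N^{-3/2}$ to the integral. If $Q>1$ on this whole interval, the integral would be at least $(2-2\delta)\varphi(\sqrt N)$. Both are impossible for large $N$, so $Q<1$ there.

The component of $\{Q\le1\}$ containing $0$ thus has endpoints tending to $\pm1$. We rescale so that this component is exactly $[-1,1]$, which does not change the limit. On it $Q\le4\varphi(Q)$, so $\int_{-1}^1Q\,dx=O(N^{-2})$.

Write $Q=|q|^2$ and apply Eq. (A1) to $q(x)$ and $q(-x)$. Along a subsequence, their step functions converge weakly to some $a_+$ and $a_-$. Since $Q(\pm1)=1$, we have $|h_{a_\pm}(0)|=1$, so $a_\pm\ne0$.

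On any fixed range $|s|\le R$, the values $Q(\pm(1-s/2M^2))$ stay bounded, whereas $Q=\sqrt N$ at the ends of $J$. For large $N$, both ranges therefore lie in $J$, and they are disjoint. Letting $N\to\infty$ and then $R\to\infty$ gives

$$
\lim N^2\int_J\varphi(Q)\,dx\ge K[a_+]+K[a_-]\ge2c,
$$

which is a contradiction. The same argument, together with Eq. (16), shows that $c$ is finite.

### 3. Proof of (B)

Fix a small $\epsilon>0$ and choose $a\ne0$ with $K[a]\le c+\epsilon$. Put $h=h_a$ and $L=41/\epsilon^2$. We first show that there is an $s_0>0$ with

$$
\int_{-s_0-L}^{-s_0}\frac{ds}{1+|h(s)|^2}\le\epsilon . \tag{A2}
$$

The function $h(u^2)$ has exponential type at most one and tends to zero for real $u\to\pm\infty$. If it were also bounded for imaginary $u$, it would vanish identically by the Phragmén-Lindelöf principle. Hence there are $s_j\to\infty$ with $|h(-s_j)|=\max_{s\ge-s_j}|h(s)|\to\infty$.

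The functions $h(u^2-s_j)/h(-s_j)$ have type at most one and are bounded by one on the real axis. They are therefore bounded by $e^{|\mathrm{Im}\,u|}$ everywhere. A subsequence converges to an entire function with value one at $u=0$. Along it, $|h(s-s_j)|\to\infty$ for almost every $s\in[-L,0]$, and dominated convergence gives Eq. (A2).

Next, set $q_k=0$ for odd $k$. For even $k$, let $q_k$ be twice the mean of $a$ over $[k/M,(k+1)/M)$ with respect to $t\,dt$. Then $a_N\to a$ weakly and $\|a_N\|^2\to2\|a\|^2$. This is clear for continuous $a$, and it extends by density because $\|a_N\|\le2\|a\|$. Since $q$ is even, Plancherel's theorem for the Hankel transform gives

$$
M^2\int_0^1|q|^2dx\to\|a\|^2=\frac12\int_0^\infty|h|^2ds .
$$

Put $x_0=1+s_0/2M^2$. We apply Fatou's lemma to $|q|^2-\varphi(|q|^2)\ge0$ on $[0,1]$, and locally uniform convergence on $[1,x_0]$. This yields $\limsup M^2\int_0^{x_0}\varphi(|q|^2)\,dx\le K[a]$.

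Now define the even polynomial of degree $2N$

$$
Q_N(x)=|q(x)|^2+\epsilon\,r_N(x/x_0)^2+\frac{\epsilon}{M^2}. \tag{A3}
$$

We bound $M^2\int_0^\infty\varphi(Q_N)\,dx$ on three ranges, up to terms $o(1)$.

- On $[0,x_0]$, we use $\varphi'\le1$ and $\int_0^1r_N^2dx=2/(\Lambda+2)$. The contribution is at most $K[a]+3\epsilon$.
- On $[x_0,x_0+L/2M^2]$, we use $\varphi(Q_N)\le T\le1/(1+|q|^2)$. By Eq. (A2), the contribution is at most $\epsilon$.
- At $x=x_0+y/2M^2$ with $y\ge L$, convexity and $r_N'(1)=\Lambda/4$ give $r_N(x/x_0)\ge y/9$ for large $N$. Thus $\varphi(Q_N)\le T\le81/(\epsilon y^2)$, and the contribution is at most $\epsilon$.

The same estimates, together with $T\ge1-Q_N$ on $[0,1]$, give $\int_0^\infty T\,dx=1+O(N^{-2})$. Hence $N^2F\le c+6\epsilon+o(1)$.

Finally, $\ln(1+1/Q_N)\le\ln(1+M^2/\epsilon)$ on the first two ranges, and $\ln(1+1/Q_N)\le81/(\epsilon y^2)$ on the third. Taking $\epsilon=\eta/6$ proves Eq. (19).

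## Appendix B: Bounded couplings

For the upper bound we imitate an $n$-dot Gegenbauer chain, using dimerized segments as weak bonds. This idea is taken from Ref. [10]. The new ingredient is a polynomial stability estimate, which allows segments of length $O(\ln n)$.

### 1. Stability of the target chain

Let $\hat t_j$ and $\hat\Gamma_\alpha$ be the parameters of the chain with transmission $T_n=1/(1+r_n^2)$. Its on-site energies vanish by parity, since the symmetry under $\omega\to-\omega^*$ is preserved in Eq. (8). Let $\hat H$ be its Hamiltonian including the terms $-i\hat\Gamma_\alpha/2$. With $G=(x-\hat H)^{-1}$, we have $T_n=\hat\Gamma_L\hat\Gamma_R|G_{1n}|^2$.

Every eigenvalue $\lambda$ of $\hat H$ solves $r_n(\lambda)=\pm i$. Because the zeros of $r_n$ lie in $(-1,1)$, we have $|r_n(\mathrm{Re}\,\lambda)|\le1$ and $(|\mathrm{Im}\,\lambda|/2)^n\le1$. Thus $|\mathrm{Re}\,\lambda|\le1$ and $|\lambda|\le3$.

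The Bernstein-Walsh inequality and Cauchy's estimate give $|r_n'|=O(n^2)$ within distance $n^{-2}/2$ of $[-1,1]$. Since $|r_n(\lambda)-r_n(\mathrm{Re}\,\lambda)|\ge1$, it follows that $1/|\mathrm{Im}\,\lambda|=O(n^2)$.

Now let $A$ be an $n\times n$ matrix with semidefinite imaginary part and spectral radius $\rho$. In Schur triangular form, its Hilbert-Schmidt norm obeys

$$
\|A\|_2^2\le\sum_k|A_{kk}|^2+2\|\mathrm{Im}\,A\|_2^2\le n\rho^2+2(\mathrm{Tr}\,\mathrm{Im}\,A)^2\le3n^2\rho^2 .
$$

Applied to $\hat H$ and $G$, this gives $\hat t_j,\hat\Gamma_\alpha=O(n)$ and $\|G(x)\|=O(n^3)$ for all real $x$.

By the resolvent identity, changing $\hat H$ and the rates by $O(n^{-16})$ changes the transmission by $O(n^{-5})$. In particular, we may increase every $\hat t_j$ and $\hat\Gamma_\alpha$ by $n^{-16}$, and we do so.

### 2. Construction

A *spacer* has $2\ell$ sites with internal bonds $b_1,1,b_2,1,\dots,b_\ell$ and is attached to its neighbors by unit bonds. We take $b_i=4$, except for four central bonds that may lie in $[4,6]$. The product $\Pi=\prod_ib_i$ can then take any value in $[4^\ell,4^{\ell+1}]$.

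The spacer Hamiltonian $B$ has eigenvalues $\pm e_k$ with $e_k\ge3$ and $\prod_ke_k=\Pi$. For $|\omega|<3$, its resolvent $g=(\omega-B)^{-1}$ satisfies

$$
|g_{1,2\ell}|=\frac1\Pi\prod_{k=1}^\ell\Bigl(1-\frac{\omega^2}{e_k^2}\Bigr)^{-1}. \tag{B1}
$$

The entry $g_{11}$ is odd and decreasing in $\omega$, with $-g_{11}'(0)=\sum_k(b_1\cdots b_k)^{-2}$. For small $\omega$, therefore,

$$
g_{11}=-\frac{\omega}{15}+O\bigl(4^{-\ell}|\omega|+|\omega|^3\bigr). \tag{B2}
$$

The same holds for $g_{2\ell,2\ell}$.

Set $Z=17/15$ and $W=n^{-40}$. We join $n$ main sites by spacers with $\Pi=1/(ZW\hat t_j)$. Each outer main site is joined, by a spacer with $\Pi=(ZW\hat\Gamma_\alpha/2)^{-1/2}$, to a uniform section with unit hoppings. This section has $m+2$ sites and ends at a lead with $\Gamma=2$.

All spacers have $\ell=\Theta(\ln n)$ and $4^{-\ell}=O(\sqrt{nW})$. The two values of $m$ may be chosen anywhere between $43\log_2n$ and $n^2$. Hence every large total length $N$ can be reached with $n$ of order $N/\ln N$.

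### 3. Transmission of the assembled chain

*Range $|\omega|\le n^2W$.* At $\omega=0$, the lead self-energy $-i$ is a fixed point of the mapping (5) with unit hopping. Each uniform section changes it by only $O(m|\omega|)$.

We eliminate all sites except the main ones, using Eqs. (B1) and (B2). Up to irrelevant signs of the hoppings, the inverse Green's function becomes

$$
ZW\bigl[x-\hat H+O(n^{-16})\bigr],\qquad x=\omega/W .
$$

The largest error inside the bracket is $|x|\,O(4^{-\ell})=O(n^{-17.5})$. Thus $T(Wx)=T_n(x)+O(n^{-5})$ for $|x|\le n^2$.

For the remaining energies we use a cut estimate. Suppose that sites $a$ and $b$ are attached by unit bonds to a segment between them, with real end-to-end resolvent $\tilde g(\omega)$. Let $\psi$ be the scattering state with unit incoming flux. Current conservation gives

$$
T=2\,|\tilde g\,\mathrm{Im}(\psi_a^*\psi_b)|\le|\tilde g|\bigl(|\psi_a|^2+|\psi_b|^2\bigr).
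$$

Each $|\psi_j|^2$ is bounded by the local spectral function, whose integral is $2\pi$. The integral of $T$ over any set of energies is therefore at most $4\pi\sup|\tilde g|$, with the supremum taken over that set.

*Range $|\omega|\ge5/2$.* We cut across $m$ sites of a uniform section, for which $|\tilde g|\le2^{-m}\le Wn^{-3}$.

*Range $n^2W\le|\omega|\le5/2$.* We cut across everything between the first and last main sites. After eliminating the spacers, the diagonal entries have modulus at least $|\omega|$, because $g_{11}$ and $g_{2\ell,2\ell}$ have the sign opposite to $\omega$.

By Eq. (B1), the effective hoppings are $O(nW)$ for $|\omega|\le1/\ell$, and at most $(9/11)^\ell$ otherwise. For large $n$ they are below $|\omega|/4$ in both cases. A Neumann series then gives $|\tilde g|=O(2^{-n})$.

The two outer ranges together carry weight $O(Wn^{-3})$, and the integrated error in the inner range is of the same order. Since $\int T\,d\omega\ge W(2-o(1))$, Eq. (15) gives $F=O(n^{-2})$. This is the upper bound in Eq. (23).

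### 4. Lower bound

We may assume $F\le1/N$. Let $E=\{Q\le1\}$. Outside $E$ we have $T\le2\varphi(Q)$, so $\int T\,d\omega\le2|E|$ for $N\ge4$. On $E$ we have $Q\le4\varphi(Q)$, so the mean of $Q$ over $E$ is at most $8/N$. Jensen's inequality and Eq. (9) give

$$
|E|\le w\equiv\frac{4\pi}{\ln(1+N/8)}.
$$

Let $J$ be a component of $E$ with center $\omega_0$. We count the zeros $\lambda_k$ of $p$ near $\omega_0$, following the idea of Craig and Simon [17]. The bounds on the couplings give $|\lambda_k|\le13$, and Eq. (7) gives $1\le|p(\omega_0)|\le6^N$. Hence $|\omega_0-\lambda_k|\le32$ for all $k$.

If $k_0$ zeros lie within distance $\sqrt w$ of $\omega_0$, then $1\le w^{k_0/2}32^N$. Thus $k_0=O(N/\ln\ln N)$.

The other zeros contribute to $1+Q$ the factor

$$
\Phi(z)=\prod_{\rm far}\frac{(z-\lambda_k)(z-\lambda_k^*)}{|\omega_0-\lambda_k|^2}.
$$

For large $N$, it obeys $|\ln\Phi|\le4N\sqrt w$ on $|z-\omega_0|\le w$. Its Taylor polynomial of degree $d$ approximates it on $J$ with relative error at most $e^{8N\sqrt w}2^{-d}$. This is below $1/100$ for some $d=O(N/\sqrt{\ln N})$.

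Therefore $1+Q$ agrees on $J$, within one percent, with a real polynomial $R$ of degree at most $D$, where $D=O(N/\ln\ln N)$ does not depend on $J$. As in Ref. [10], we now apply Markov's inequality, which gives $|R'|\le5D^2/|J|$.

Since $Q=1$ at the ends of $J$, we have $0.8\le Q\le1$ within distance $|J|/(50D^2)$ of an end. There $\varphi(Q)\ge1/5$, so $\int_J\varphi(Q)\,d\omega\ge|J|/(250D^2)$. Summing over the components as in Sec. IV C gives $F\ge1/(250D^2)$, which is the lower bound in Eq. (23).
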